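\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\tv}{\operatorname{tv}}

\title{On Spanners from Random Gaussian Projections:\\ A Lower Bound without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear sketches of nearly linear size preserve the cuts and the spectrum of an unweighted graph, but the best known ones distort its distances by a polynomial factor. Assadi, Kapralov, and Yu showed that this is unavoidable for \emph{random Gaussian sketches}: on $n$-vertex graphs, stretch $d$ requires dimension $\Omega(n^{1-\delta}/d^{3/2})$ for every constant $\delta>0$. Their proof uses a hierarchy of expander decompositions and a high-moment analysis of expanders under vertex sampling.

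\smallskip
We give a short, elementary proof that does not use expanders. Its main steps are a double counting argument based on Foster's theorem and a symmetry that exchanges two vertices. It yields the slightly stronger bound $\Omega(n/(d^{3/2}\log^2 n))$, both for spanners and for estimating the distance between two prespecified vertices.
\end{abstract}

\section{Introduction}

A linear sketch replaces a large object by a few random linear measurements. Ahn, Guha, and McGregor~\cite{AGM12} brought this idea to graphs by showing that polylogarithmically many measurements per vertex suffice to recover a spanning forest. The same is now known for spectral sparsifiers of unweighted graphs~\cite{KLM14}. Because such measurements can be updated and added together, these results give algorithms for dynamic streams and for distributed inputs.

\paragraph{Graph sketching for spanners.}
Distances have proved much harder to sketch.

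\begin{definition}
A subgraph $H$ of $G$ is a \emph{$d$-spanner} if $\dist_H(u,v)\le d\cdot\dist_G(u,v)$ for all vertices $u,v$. The parameter $d$ is the \emph{stretch}.
\end{definition}

Filtser, Kapralov, and Nouri~\cite{FKN21} obtained stretch $d$ from sketches of size $\widetilde O(n+n^2/d^{3/2})$. They conjectured that their stretch of about $n^{2/3}$ is essentially the best possible at nearly linear size. Assadi, Kapralov, and Yu~\cite{AKY23} proved that the whole tradeoff is optimal, up to $n^{o(1)}$ factors, among random Gaussian sketches.

Their argument comes down to bounding effective resistances in a random subgraph of an \emph{arbitrary} graph. Most of the work goes into cutting that graph into expanders and showing that expansion survives the sampling. Expansion is a much stronger property than the conclusion calls for, so we ask: \emph{can the resistances be bounded directly?}

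\subsection{Our Contribution}

We show that they can, and obtain a \textbf{short and self-contained proof} of the main theorem of~\cite{AKY23}.

\paragraph{Random Gaussian sketches.}
One row of such a sketch selects a set of vertex pairs, without looking at the input. It gives each selected edge of the input an independent Gaussian coefficient and records the resulting signed sum at every vertex. The decoder knows the selected sets but not the coefficients. The \emph{dimension} is the number of rows. The algorithm of~\cite{FKN21} can be implemented in this model~\cite[Appendix~A]{AKY23}.

\paragraph{Our result.}
The formal statement is Theorem~\ref{thm:main}.

\begin{mdframed}
\begin{result}
A random Gaussian sketch needs dimension $\Omega\big(n/(d^{3/2}\log^2 n)\big)$ to construct a $d$-spanner, and even to approximate the distance between two prespecified vertices within a factor $d$.
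\end{result}
\end{mdframed}

This contains Theorem~1 of~\cite{AKY23} and reduces the gap to the upper bound from $n^{o(1)}$ to a polylogarithmic factor. The conjecture of~\cite{FKN21} concerns all linear sketches, and we do not address it in that generality.

\paragraph{Our techniques.}
We keep the hard instance of~\cite{AKY23}, a chain of cliques on $\Theta(d)$ random layers with one possible shortcut. We also keep their idea of measuring the visibility of the shortcut by its effective resistance in the sampled graph. The resistance bound is proved differently, in three steps. Logarithmic factors are ignored in this outline.

First, \emph{one edge is enough}. If every graph of minimum degree $D$ has one edge of expected truncated resistance at most $d^{3/2}/D$, we can remove such edges one at a time and sum a harmonic series. This replaces the hierarchy of decompositions.

Second, \emph{one neighborhood is enough}. We find a vertex $u$ and a set $W$ of at least $D/2$ of its neighbors with the following property. A random layer contains about $k=D/d$ members of $W$, and these are at pairwise resistance $O(1/k)$ even when $u$ is absent. The reason is a rank count: when there are many more stars than leaves, a typical star can be replaced by the others. This takes the place of Cheeger's inequality and the moment calculation.

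Third, \emph{random signs give another factor $k$}. We move a unit of flow from each layer to the next as $k$ pieces of size $1/k$, with endpoints in $W$. Exchanging the two endpoints of one piece reverses it and does not affect the others, so the pieces are orthogonal in expectation. A step then has energy $O(1/k^2)$, and the whole chain has energy $O(d/k^2)=O(d^3/D^2)$. This becomes small at $D\approx d^{3/2}$, which explains the exponent.

\paragraph{Related work.}
Independently of~\cite{AKY23}, Chen, Khanna, and Li~\cite{CKL22} proved a spanner lower bound for incidence sketches of weighted graphs. Their proof, including its warm-up for a simpler class of sketches, also rests on expander decomposition and vertex sampling of expanders. Christoph, Hunter, and Sudakov~\cite{CHS26} treat vertex sampling of nearly regular expanders by combinatorial means. Their theorem needs $p^2D$ to be large, where $p$ is the sampling rate, whereas the critical case here has $p^2D\approx d^{-1/2}$.

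The closest work in technique is the lower bound of Chen, Chen, and Yang~\cite{CCY26} for a different problem, weighted spectral sparsification. They hide an edge by shifting the noise on other edges, average leverage scores over reserve and auxiliary sets, and telescope stars at one endpoint along a sequence of blocks. All three ideas have counterparts below. Their instance is a weighted complete graph, so a failed transition between blocks can be bypassed. Ours has no long edges. The steps specific to our proof are Lemma~\ref{lem:cluster}, which makes all transitions succeed together, and the cancellation in Claim~\ref{cl:swap}.

Leave-one-out arguments for leverage scores appear earlier in the work of Cohen et al.~\cite{CLM15}. Sets of small resistance diameter were proposed as an alternative to expanders by Alev et al.~\cite{AALO18}. Sprinkling, symmetrization, and connecting pairs through common neighbors are standard devices.

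\section{Preliminaries}

\paragraph{Notation.}
Logarithms are in base $2$, and all hidden constants are absolute. A \emph{$p$-random} set contains each element independently with probability $p$. We write $H[U]$ for an induced subgraph, $G\cap H$ for the graph of common edges, and $\one[\cdot]$ for an indicator. The unit vector of a vertex $u$ is $\chi_u$. For a pair $e=uv$, with an arbitrary fixed orientation, $\chi_e=\chi_u-\chi_v$.

\paragraph{Effective resistance.}
The Laplacian of a multigraph $F$ is $\bL_F=\sum_{e\in F}\chi_e\chi_e^\top$. A \emph{flow} for a vector $z$ is a $\theta\in\R^{E(F)}$ with $\sum_e\theta_e\chi_e=z$, and its \emph{energy} is $\|\theta\|^2$. Let $R_F(z)$ be the least energy of such a flow, or $\infty$ if there is none. The effective resistance of a pair $e=uv$ is $R_F(e)=R_F(u,v)=R_F(\chi_u-\chi_v)$. The following facts are standard, and Appendix~\ref{app} recalls their proofs.

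\begin{fact}\label{fact:R}
Let $F$ and $F'$ be multigraphs.
\begin{enumerate}[label=$(\roman*)$]
\item If $R_F(z)<\infty$, then $R_F(z)=z^\top\bL_F^+z$, and $\langle z,f\rangle^2\le R_F(z)\cdot f^\top\bL_Ff$ for all $f$.
\item If $\bL_F\succeq c\,\bL_{F'}$ with $c>0$, then $R_F\le R_{F'}/c$. In particular, adding edges cannot increase resistance \emph{(monotonicity)}.
\item If $F_1,\dots,F_m$ are subgraphs of $F$ and each edge lies in at most $c$ of them, then $R_F(\sum_i z_i)\le c\sum_iR_{F_i}(z_i)$. In particular, $R_F(\sum_{i=1}^m z_i)\le m\sum_{i=1}^m R_F(z_i)$.
\item \emph{(Foster's theorem~\cite{Fos49})} $\sum_{e\in F}R_F(e)\le|V(F)|$.
\end{enumerate}
\end{fact}

We also use the Chernoff bound $\Pr[X<\E X/2]\le e^{-\E X/8}$ for a binomial variable $X$.

\section{Main Result}

We first give the model and the theorem. We then reduce the theorem to two ingredients, which are proved in the remaining sections.

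\subsection{Random Gaussian Projections and Sketches}

The definitions are those of~\cite{AKY23}. We identify their diagonal $0$-$1$ sampling matrix with the graph $S$ formed by the pairs it selects.

\begin{definition}
The \emph{random Gaussian projection} of $G$ with respect to a sampling graph $S$ is $\sum_{e\in G\cap S}g_e\chi_e$, where the $g_e$ are independent standard Gaussians.
\end{definition}

\begin{definition}
A \emph{random Gaussian sketch of dimension $s\ge1$} consists of a distribution over tuples $\cS=(S_1,\dots,S_s)$ of sampling graphs and a recovery algorithm. On input $G$, the tuple is drawn independently of $G$. The algorithm receives $\cS$ and the $s$ projections of $G$, formed with independent Gaussians. It does not receive the Gaussians.
\end{definition}

For fixed $\cS$, let $\tv_\cS(G,G')$ be the total variation distance between the $s$-tuple of projections of $G$ and that of $G'$.

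\subsection{The Lower Bound}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $d\ge1$ be integers, and let $a,b$ be two prespecified vertices. Suppose that on every $n$-vertex graph $G$, with probability at least $2/3$, a random Gaussian sketch outputs either
\begin{enumerate}[label=$(\roman*)$]
\item a $d$-spanner of $G$, or
\item a value $\Delta$ with $\dist_G(a,b)\le\Delta\le d\cdot\dist_G(a,b)$.
\end{enumerate}
Then its dimension is
\[
\Omega\Big(\frac{n}{d^{3/2}\log^2n}\Big).
\]
In particular, it is $\Omega(n^{1-\delta}/d^{3/2})$ for every constant $\delta>0$.
\end{theorem}

The distance from $a$ to $b$ in a $d$-spanner is a valid $\Delta$, so we only need to treat $(ii)$. Since $s\ge1$, we may assume that $n$ is large. It is convenient to use $n+2$ vertices, namely $a$, $b$, and a set $V$ of size $n$. This affects only the hidden constant.

\subsection{A Hard Input Distribution}

Up to constants, the following distribution is the one used in~\cite{AKY23}. Put $\ell=14d$.

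\begin{mdframed}
\begin{enumerate}[leftmargin=*]
\item Assign each vertex of $V$ independently and uniformly to one of the layers $V_1,\dots,V_\ell$. Let $G$ be the union of the cliques on $V_i\cup V_{i+1}$ for $i<\ell$.
\item Independently, choose distinct $u^*,v^*\in V$ uniformly at random, and let $e^*=u^*v^*$.
\item Let $G_0=G+au^*+v^*b$ and $G_1=G_0+e^*$.
\end{enumerate}
\end{mdframed}

Call the instance \emph{far} if the layer indices of $u^*$ and $v^*$ differ by more than $3d$. This fails with probability at most $(6d+1)/\ell\le1/2$. In a far instance,
\begin{equation}\label{eq:gap}
e^*\notin G_0,\qquad \dist_{G_0}(a,b)>3d,\qquad \dist_{G_1}(a,b)=3 .
\end{equation}
Our main lemma says that a few projections rarely separate the two graphs.

\begin{lemma}\label{lem:main}
For every fixed tuple $\cS$ of $s$ sampling graphs,
\[
\E\big[\one[\textnormal{far}]\cdot\tv_\cS(G_0,G_1)^2\big]=O\Big(\frac{s\,\ell^{3/2}\log^2n}{n}\Big).
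\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Lemma~\ref{lem:main})]
Fix a far instance. By~\eqref{eq:gap}, the event $\Delta\le3d$ has probability at least $2/3$ on $G_1$ and at most $1/3$ on $G_0$. Hence $\E_\cS[\tv_\cS(G_0,G_1)]\ge1/3$, and so $\E_\cS[\tv_\cS(G_0,G_1)^2]\ge1/9$. Averaging over instances and applying Lemma~\ref{lem:main} to each $\cS$ gives $1/18\le O(s\,\ell^{3/2}\log^2n/n)$. As $\ell=14d$, the theorem follows.
\end{proof}

\subsection{Proof Outline of Lemma~\ref{lem:main}}

\paragraph{Ingredient one: from total variation to resistances.}
An edge is hard to detect when its contribution can be rerouted cheaply through the other edges. The next lemma is proved in Section~\ref{sec:tv}.

\begin{lemma}\label{lem:tv}
For every graph $F$, pair $e\notin F$, and tuple $\cS$,
\[
\tv_\cS(F,F+e)^2\le\sum_{i:\,e\in S_i}\min\{1,R_{F\cap S_i}(e)\}.
\]
\end{lemma}

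\paragraph{Ingredient two: one cheap edge.}
For a graph $H$ with $V(H)\subseteq V$ and an edge $e\in H$, define
\[
\cost_H(e)=\E_G\big[\min\{1,R_{G\cap H}(e)\}\big],
\]
where $G$ is the random chain of cliques. By monotonicity, $\cost_H(e)\le\cost_{H'}(e)$ whenever $e\in H'\subseteq H$. The next lemma is proved in Sections~\ref{sec:edge} and~\ref{sec:cluster}.

\begin{lemma}\label{lem:edge}
If $H$ has minimum degree at least $D$, for an integer $D\ge1$, then some edge $e\in H$ satisfies $\cost_H(e)=O(\ell^{3/2}\log n/D)$.
\end{lemma}

\paragraph{Putting everything together.}
Any graph on $V$ with $j\ge1$ edges has a nonempty subgraph of minimum degree at least $\lceil j/n\rceil$. Indeed, repeatedly deleting vertices of degree below $j/n$ removes fewer than $j$ edges. By Lemma~\ref{lem:edge}, the graph therefore has an edge of cost $O(n\ell^{3/2}\log n/j)$.

Starting from any graph $H$ on $V$, remove such an edge and repeat. The cost of an edge in $H$ is at most its cost at the moment of removal. Thus
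\begin{equation}\label{eq:sum}
\sum_{e\in H}\cost_H(e)\le\sum_{j=1}^{n^2}O\Big(\frac{n\ell^{3/2}\log n}{j}\Big)=O(n\ell^{3/2}\log^2n).
\end{equation}

Now let $H_i=S_i[V]$. For a far instance, apply Lemma~\ref{lem:tv} to $G_0$ and $e^*$, and note that $G\cap H_i\subseteq G_0\cap S_i$. Since $e^*$ is uniform and independent of $G$,
\[
\E\big[\one[\text{far}]\cdot\tv_\cS(G_0,G_1)^2\big]\le\sum_{i=1}^s\binom n2^{-1}\sum_{e\in H_i}\cost_{H_i}(e).
\]
Together with~\eqref{eq:sum}, this proves Lemma~\ref{lem:main}. \qed

\section{Total Variation Between Sketches of Neighboring Graphs}\label{sec:tv}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
We may assume that all resistances in the sum are below $1$, since otherwise the bound is trivial. If $e\in S_i$, let $\theta_i$ be a flow for $\chi_e$ in $F\cap S_i$ of energy $R_{F\cap S_i}(e)$. If $e\notin S_i$, let $\theta_i=0$.

In row $i$, let $g_i$ be the vector of Gaussians on the edges of $F\cap S_i$, and let $\gamma_i$ be the Gaussian on $e$. The $i$-th projections of $F$ and $F+e$ are then
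\[
\sum_{f\in F\cap S_i}g_{i,f}\,\chi_f\qquad\text{and}\qquad\sum_{f\in F\cap S_i}(g_{i,f}+\gamma_i\theta_{i,f})\,\chi_f .
\]
So the two sketches are the images, under the same linear map, of $g=(g_i)_i$ and of $g+h$, where $h=(\gamma_i\theta_i)_i$ is independent of $g$.

For fixed $h$, the total variation distance between $g$ and $g+h$ is $\Pr[|Z|\le\|h\|/2]\le\|h\|$, where $Z$ is a standard Gaussian. Averaging over $h$ and applying the map gives
\[
\tv_\cS(F,F+e)^2\le(\E\|h\|)^2\le\E\|h\|^2=\sum_i\|\theta_i\|^2.\qedhere
\]
\end{proof}

\section{An Edge of Small Effective Resistance}\label{sec:edge}

In this section we prove Lemma~\ref{lem:edge}. Put $t=\lceil3\log n\rceil$. The only structural fact we need about $H$ is the following lemma, whose proof is in Section~\ref{sec:cluster}.

\begin{lemma}\label{lem:cluster}
Let $H$ have at most $n$ vertices and minimum degree at least an integer $D$. Let $p\in(0,1]$ satisfy $pD\ge2\cdot10^4\,t$. Then there are a vertex $u$ and a set $W$ of at least $D/2$ neighbors of $u$ such that a $p$-random set $U\subseteq V(H)$ satisfies, with probability at least $1-1/n$,
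\[
R_{H[U]}(w,w')\le\rho:=\frac{10^4\,t}{pD}\qquad\text{for all }w,w'\in W\cap U .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Costs are at most $1$, so we may assume $D\ge10^4\ell^{3/2}t$. Apply Lemma~\ref{lem:cluster} with $p=2/\ell$ to obtain $u$, $W$, and $\rho=O(\ell\log n/D)$. Choose any $v\in W$. We show that the edge $e=uv$ has the required cost.

Let $k=\lceil D/(4\ell)\rceil$. For $i<\ell$, let $F_i$ be the subgraph of $H$ induced by its vertices in $V_i\cup V_{i+1}$, so that $F_i\subseteq G\cap H$. Let $\cE_i$ be the event that
\begin{itemize}
\item each of $V_i$ and $V_{i+1}$ contains at least $k$ members of $W$, and
\item $R_{F_i}(w,w')\le\rho$ for all $w,w'\in W\cap(V_i\cup V_{i+1})$.
\end{itemize}
By the Chernoff bound, a given layer has fewer than $k$ members of $W$ with probability at most $e^{-D/(16\ell)}\le1/n$. The set $V_i\cup V_{i+1}$ is $p$-random. Hence $\cE_i$ fails with probability at most $3/n$.

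In each layer with $|W\cap V_i|\ge k$, independently choose a uniformly random sequence $w_{i,1},\dots,w_{i,k}$ of distinct members of $W\cap V_i$. Set $\mu_i=\frac1k\sum_j\chi_{w_{i,j}}$.

\begin{claim}\label{cl:swap}
For every $i<\ell$, we have $\E\big[\one[\cE_i]\cdot R_{F_i}(\mu_i-\mu_{i+1})\big]\le\rho/k$.
\end{claim}

\begin{proof}
On $\cE_i$, each vector $z_j=\chi_{w_{i,j}}-\chi_{w_{i+1,j}}$ has $R_{F_i}(z_j)\le\rho$. By Fact~\ref{fact:R}$(i)$,
\[
R_{F_i}(\mu_i-\mu_{i+1})=\frac1{k^2}\sum_{j,j'}z_j^\top\bL_{F_i}^+z_{j'} .
\]
The diagonal terms contribute at most $\rho/k$.

Fix $j\ne j'$, and exchange $w_{i,j}$ with $w_{i+1,j}$, both in the layers and in the sequences. This preserves $V_i\cup V_{i+1}$, and hence $F_i$. It also preserves $|W\cap V_i|$ and $|W\cap V_{i+1}|$. It is therefore a probability-preserving involution of the outcomes in $\cE_i$. It negates $z_j$ and fixes $z_{j'}$, so the $(j,j')$ term has expectation zero.
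\end{proof}

Suppose now that all the events $\cE_i$ hold, and let $u\in V_x$ and $v\in V_y$. Write
\[
\chi_u-\chi_v=(\chi_u-\mu_x)+(\mu_x-\mu_y)+(\mu_y-\chi_v).
\]
We bound $R_{G\cap H}$ on each of the three terms.
\begin{itemize}
\item The $k$ edges $uw_{x,j}$ lie in $G\cap H$. Sending $1/k$ along each is a flow for the first term, of energy $1/k$.
\item The second term is, up to sign, a sum of consecutive differences $\mu_i-\mu_{i+1}$. Each edge lies in at most two of the $F_i$, so Fact~\ref{fact:R}$(iii)$ gives the bound $2\sum_{i<\ell}R_{F_i}(\mu_i-\mu_{i+1})$.
\item The third term is an average of vectors $\chi_w-\chi_v$ with $w,v\in W\cap V_y$. Each has resistance at most $\rho$, and by Fact~\ref{fact:R}$(iii)$ so does their average.
\end{itemize}
Combine the three bounds by Fact~\ref{fact:R}$(iii)$ and take expectations. If some $\cE_i$ fails, use the trivial bound $1$. By Claim~\ref{cl:swap},
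\[
\cost_H(e)\le\frac{3\ell}{n}+3\Big(\frac1k+\frac{2\ell\rho}{k}+\rho\Big)=O\Big(\frac\ell n+\frac{\ell\log n}{D}+\frac{\ell^3\log n}{D^2}\Big).
\]
Since $\ell^{3/2}\le D\le n$, this is $O(\ell^{3/2}\log n/D)$.
\end{proof}

\section{Vertex-Sampled Neighborhoods}\label{sec:cluster}

It remains to prove Lemma~\ref{lem:cluster}. We first find a neighborhood in which most pairs have small resistance with constant probability. We then pass from most pairs to all pairs, and from constant probability to high probability.

Set
\[
q=p/t,\qquad \alpha=q/10^4,\qquad K=8\alpha D .
\]
The hypothesis says that $\alpha D\ge2$. For every vertex $y$ of $H$, fix a set $N(y)$ of exactly $D$ neighbors. Call two vertices $w,w'$ \emph{close} if a $q$-random set $Q\subseteq V(H)$ satisfies
\[
\Pr\big[R_{H[Q\cup\{w,w'\}]}(w,w')\le1/K\big]\ge1/2,
\]
and \emph{distant} otherwise. Every vertex is close to itself.

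\begin{claim}\label{cl:count}
For some vertex $u$, at most $D^2/12$ unordered pairs in $N(u)$ are distant.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:cluster} (assuming Claim~\ref{cl:count})]
Let $W$ consist of the vertices of $N(u)$ that are distant from at most $D/3$ members of $N(u)$. At most $2(D^2/12)/(D/3)=D/2$ vertices are excluded, so $|W|\ge D/2$. For any $w,w'\in W$, at least $D/3$ vertices are close to both. The set $U$ misses all of them with probability at most $e^{-pD/3}\le n^{-3}$.

Since $tq=p$, we can couple $U$ to contain $t$ independent $q$-random sets. By monotonicity, a close pair $w,w'$ therefore has $R_{H[U\cup\{w,w'\}]}(w,w')>1/K$ with probability at most $2^{-t}\le n^{-3}$.

There are at most $n^2/2$ bad events of each kind, so with probability at least $1-1/n$ none occurs. In that case, any distinct $w,w'\in W\cap U$ are both close to some $h\in U$, and
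\[
R_{H[U]}(w,w')\le2R_{H[U]}(w,h)+2R_{H[U]}(h,w')\le4/K\le\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Independently put each vertex of $H$ in $A$ with probability $\alpha$, in $B$ with probability $9999\alpha$, and otherwise in neither. Then $Q=A\cup B$ is $q$-random. Write $A_y=N(y)\cap A$, and call $y$ \emph{active} if $y\in B$ and $|A_y|\le K$. A \emph{witness} is an active vertex $y$ together with a pair $\{w,w'\}\subseteq A_y$ such that
\[
R_{H[Q\setminus\{y\}]}(w,w')>1/K .
\]
We count witnesses in two ways.

\medskip\noindent\textbf{There are at most $2K^2|A|$ witnesses.}
For each active $y$, let $C_y$ be the clique on $A_y$. Let $M$ be the multigraph on $A$ formed by all these cliques, with multiplicities, and put $\tau_y=\sum_{e\in C_y}R_M(e)$. Foster's theorem gives $\sum_y\tau_y\le|A|$. It thus suffices to show that each active $y$ is in at most $2K^2\tau_y$ witnesses.

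If $\tau_y>1/2$, this holds because $A_y$ has at most $K^2$ pairs. So let $\tau_y\le1/2$. Summing the inequality in Fact~\ref{fact:R}$(i)$ over the edges of $C_y$ gives $\bL_{C_y}\preceq\tau_y\bL_M\preceq\frac12\bL_M$.

Next, each clique is dominated by $K$ times the corresponding star. Indeed, for every active $x$ and every vector $f$,
\[
\sum_{\{w,w'\}\subseteq A_x}(f_w-f_{w'})^2=|A_x|\sum_{w\in A_x}(f_w-f_x)^2-\Big(\sum_{w\in A_x}(f_w-f_x)\Big)^2\le K\sum_{w\in A_x}(f_w-f_x)^2 .
\]
The stars from $x$ to $A_x$, for active $x\ne y$, lie in $H[Q\setminus\{y\}]$. They are edge-disjoint because $A\cap B=\emptyset$. Hence
\[
K\,\bL_{H[Q\setminus\{y\}]}\succeq\bL_M-\bL_{C_y}\succeq\tfrac12\bL_M ,
\]
and Fact~\ref{fact:R}$(ii)$ gives $R_{H[Q\setminus\{y\}]}\le2K\,R_M$. A pair that forms a witness with $y$ therefore contributes more than $1/(2K^2)$ to $\tau_y$. There are at most $2K^2\tau_y$ such pairs.

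\medskip\noindent\textbf{Distant pairs produce witnesses.}
Fix a vertex $y$ and a distant pair $\{w,w'\}\subseteq N(y)$. Condition on the event that $y\in B$ and $w,w'\in A$, which has probability $9999\alpha^3$. All other vertices still lie in $Q$ independently with probability $q$.

The pair is distant, and deleting $y$ cannot decrease resistance. So $R_{H[Q\setminus\{y\}]}(w,w')>1/K$ with conditional probability more than $1/2$. The conditional mean of $|A_y|$ is at most $2+\alpha D\le K/4$. By Markov's inequality, $y$ is inactive with conditional probability at most $1/4$. Thus $y$ and $\{w,w'\}$ form a witness with probability at least $9999\alpha^3/4$.

\medskip
Let $T_y$ be the number of distant pairs in $N(y)$. As $\E|A|=\alpha|V(H)|$, the two counts give
\[
\frac{9999\alpha^3}{4}\sum_yT_y\le2K^2\alpha|V(H)|=128\,\alpha^3D^2\,|V(H)| .
\]
The average of $T_y$ is therefore at most $512D^2/9999<D^2/12$.
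\end{proof}

\begin{thebibliography}{AALO18}

\bibitem[AALO18]{AALO18}
V.~L. Alev, N.~Anari, L.~C. Lau, and S.~Oveis Gharan.
Graph clustering using effective resistance. In \emph{ITCS}, 2018. arXiv:1711.06530.

\bibitem[AGM12]{AGM12}
K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements. In \emph{SODA}, pages 459--467, 2012.

\bibitem[AKY23]{AKY23}
S.~Assadi, M.~Kapralov, and H.~Yu.
On constructing spanners from random Gaussian projections. In \emph{APPROX/RANDOM}, LIPIcs 275, pages 57:1--57:18, 2023. Numbering refers to arXiv:2209.14775.

\bibitem[CCY26]{CCY26}
Yanyu Chen, Yu Chen, and Mingji Yang.
A tight superlinear lower bound on the sketching dimension of weighted spectral sparsification. arXiv:2611.32524, 2026.

\bibitem[CHS26]{CHS26}
M.~Christoph, Z.~Hunter, and B.~Sudakov.
Thinning and sprinkling: from robust sampling to almost Hamiltonicity. arXiv:2609.30165, 2026.

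\bibitem[CKL22]{CKL22}
Y.~Chen, S.~Khanna, and H.~Li.
On weighted graph sparsification by linear sketching. In \emph{FOCS}, 2022. arXiv:2209.07729.

\bibitem[CLM+15]{CLM15}
M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford.
Uniform sampling for matrix approximation. In \emph{ITCS}, 2015. arXiv:1408.5099.

\bibitem[FKN21]{FKN21}
A.~Filtser, M.~Kapralov, and N.~Nouri.
Graph spanners by sketching in dynamic streams and the simultaneous communication model. In \emph{SODA}, pages 1894--1913, 2021.

\bibitem[Fos49]{Fos49}
R.~M. Foster.
The average impedance of an electrical network. In \emph{Contributions to Applied Mechanics (Reissner Anniversary Volume)}, pages 333--340, 1949.

\bibitem[KLM+14]{KLM14}
M.~Kapralov, Y.~T. Lee, C.~Musco, C.~Musco, and A.~Sidford.
Single pass spectral sparsification in dynamic streams. In \emph{FOCS}, pages 561--570, 2014.

\end{thebibliography}

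\appendix
\section{Background}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:R}]
Let $\bB$ be the matrix with rows $\chi_e^\top$ for $e\in F$, and write $\bL=\bL_F=\bB^\top\bB$. We first check that
\begin{equation}\label{eq:dual}
R_F(z)=\inf\{r\ge0:\ \langle z,f\rangle^2\le r\cdot f^\top\bL f\text{ for all }f\}.
\end{equation}
If $z$ is outside the image of $\bL$, then no flow exists and some $f\in\ker\bL$ has $\langle z,f\rangle\ne0$. Both sides are then infinite.

Otherwise, $\bB\bL^+z$ is a flow of energy $z^\top\bL^+z$. Every flow $\theta$ satisfies $\langle z,f\rangle^2=\langle\theta,\bB f\rangle^2\le\|\theta\|^2f^\top\bL f$. Taking $f=\bL^+z$ shows that no $r<z^\top\bL^+z$ is admissible in~\eqref{eq:dual}. So both sides equal $z^\top\bL^+z$. This proves $(i)$, and $(ii)$ is immediate from~\eqref{eq:dual}.

For $(iii)$, add optimal flows for the $z_i$ and apply Cauchy--Schwarz to the at most $c$ summands on each edge. For $(iv)$, part $(i)$ gives $\sum_{e\in F}R_F(e)=\operatorname{tr}(\bL^+\bL)=\operatorname{rank}\bL\le|V(F)|$.
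\end{proof}

\end{document}
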